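\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{grem}{General remarks}

\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\fD}{\mathfrak{D}_+}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Lip}{\mathrm{Lip}}
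\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}[1]{\;(\operatorname{mod}\,#1)}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Square-free norms and nilsequences]
{On square-free norms and nilsequences:\\ a short proof of Matthiesen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matthiesen proved that, after a $W$-trick, the function counting representations
of square-free integers by a norm form is orthogonal to nilsequences. We deduce
this directly from the equidistribution and factorisation theorems of Green and
Tao. The argument saves a power of $\log\log N$, where the original one saves
an arbitrary power of $\log\log\log N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n\geq2$, with ring of integers
$\fo=\ZZ\omega_1+\dots+\ZZ\omega_n$ and norm form
$$
\bN_K(\x)=N_{K/\QQ}(x_1\omega_1+\dots+x_n\omega_n).
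$$
Browning and Matthiesen \cite{bm} counted the solutions to systems of equations
that equate norm forms with linear forms. Matthiesen \cite{M} refined their work
by requiring the values to be square-free, and this refinement is an input to the
fibration theorem of Harpaz and Wittenberg \cite{HW}. It rests on the main result
of \cite{M}, an estimate for correlations with nilsequences. The purpose of this
paper is to give a short proof of that estimate. We begin with the notation
needed to state it.

Let $\fD\subset\RR^n$ be the classical fundamental domain for the action of the
units of norm $+1$.\footnote{In \cite{bm} only the free part of this group is
factored out. This multiplies $R$ and $\kappa^\epsilon$ by the same constant, and
everything below applies to either convention.}
It is a cone, and for $\epsilon\in\{\pm\}$ the set
$$
\fX^\epsilon=\{\x\in\fD: 0<\epsilon\bN_K(\x)\leq1\}
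$$
is bounded, with a boundary that is covered by finitely many Lipschitz images of
$[0,1]^{n-1}$; see \cite[Chapter 6]{marcus} and \cite[\S2.2]{bm}. We write
$\kappa^\epsilon=\vol(\fX^\epsilon)$, and we let $\rho(q,A)$ be the number of
$\x\in(\ZZ/q\ZZ)^n$ with $\bN_K(\x)\equiv A\Mod{q}$.

\begin{definition}
For a non-zero integer $m$, put
$R(m)=\#\{\x\in\ZZ^n\cap\fD:\bN_K(\x)=m\}$.
Given a finite set $S$ of primes, put $R_S^*(m)=0$ if $p^2\mid m$ for some prime
$p\notin S$, and $R^*_S(m)=R(m)$ otherwise.
\end{definition}

The bias of these functions at small primes is removed by a $W$-trick. For a
large integer $N$, set
$$
w=\log\log N,\qquad W=\prod_{p\leq w}p^{\alpha(p)},\qquad\text{where}\quad
p^{\alpha(p)-1}<\log N\leq p^{\alpha(p)}.
$$
We take $N$ so large that every prime in $S$ divides $W$. Let
$\mathcal A(R_S^*,N)$ consist of the classes $A\Mod{W}$ such that $\rho(W,A)>0$,
such that $v_p(A)<\alpha(p)/3$ for $p\in S$, and such that $v_p(A)\leq1$ for the
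remaining primes $p\mid W$.\footnote{The last condition is printed with $p<w$ in
\cite{M}. We read this as $p\leq w$, to match the definition of $W$.}
The densities relevant to $R$ and to $R_S^*$ are
$$
\sigma=\frac{\rho(W,A)}{W^{n-1}}
\qquad\text{and}\qquad
\sigma^*=\sigma\prod_{p>w}\Big(1-\frac{\rho(p^2,0)}{p^{2n}}\Big).
$$

\begin{theorem}\label{t:main}
Given $m_G,\ell\geq1$ and $n\geq 2$, there is $c>0$ such that the following holds
once $N$ is large enough in terms of $\bN_K$, $S$, $m_G$ and $\ell$.
Consider an $m_G$-dimensional nilmanifold $G/\Gamma$, metrised by a $Q$-rational
Mal'cev basis adapted to a filtration $G_\bullet$ of degree $\ell$, where
$Q\geq2$. Let $g\in\poly(\ZZ,G_\bullet)$ and let $F:G/\Gamma\to[-1,1]$ be
Lipschitz. If $N^{1/2}\leq T\leq N$, $\epsilon\in\{\pm\}$,
$0\leq\epsilon A<W$ and $A\Mod{W}\in\mathcal A(R_S^*,N)$, then
$$
\bigg|\frac WT\sum_{0<\epsilon m\leq T/W}
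\big(R_S^*(Wm+A)-\kappa^\epsilon\sigma^*\big)F(g(|m|)\Gamma)\bigg|
\leq Q\,\frac{1+\|F\|_{\Lip}}{(\log\log N)^{c}}\,\sigma^*.
$$
\end{theorem}

This contains \cite[Theorem 1.4]{M}, in which
$N^{1-\eps}\ll_\eps T\leq N$ for all $\eps>0$, and in which
$Q(\log\log N)^{-c}$ is replaced by
$Q^{O_{m_G,\ell,E}(1)}(\log\log\log N)^{-E}$ for an arbitrary $E>0$.

Two difficulties account for the length of the proof in \cite{M}. First, the
square-free condition is detected by M\"obius inversion, so that equidistribution
has to be followed through dilations by $d^2$ for almost all $d$. This turns out
to be unnecessary: after the $W$-trick, $R$ and $R_S^*$ differ by only
$O(\sigma/w)$ on average (Lemma \ref{l:sieve}).

The second difficulty is more serious, and is already present for $R$ in
\cite[\S6]{bm}. Opening up $R$ leads to sequences $g\circ P$, where
$P(\z)=(\bN_K(\y+W\z)-A)/W$. The leading coefficients of $P$ have size $W^{n-1}$,
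which is far larger than any saving that the Green--Tao factorisation theorem
supplies here. The remedy in \cite{lmr,bm,M} is an iterated factorisation theorem
\cite{lmf}, designed to give equidistribution along progressions of large smooth
modulus. We show instead that the size of the coefficients costs nothing, provided
that $P$ is non-constant modulo every prime (Proposition \ref{p:sub}). This comes
down to a form of Gauss's lemma. The proviso is arranged by replacing the lattice
$W\ZZ^n$ with a finer one, chosen according to the gradient of $\bN_K$ at $\y$
(Lemma \ref{l:cells}). The same choice makes $P$ linear modulo every $q\leq w$,
so that no separate major arc estimate is needed.

Section \ref{s:progressions} contains the arithmetic part of the argument and
Section \ref{s:sub} the part concerning nilsequences. They are combined in
Section \ref{s:proof}.

\begin{grem}
Apart from classical number theory, our inputs are Theorems \ref{t:equi} and
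\ref{t:factor} below. Both are due to Green and Tao, and both are also used in
\cite{M}. We use none of the correlation or equidistribution estimates of
\cite{lmr,bm,M,lmf}, but we owe to those papers the idea of viewing the
correlation as a sum of $F(g(P(\z))\Gamma)$ over lattice points and analysing it
through horizontal characters.

Nilsequences along $W$-tricked polynomials in one variable have been studied, in
connection with the polynomial Szemer\'edi theorem, by Peluse, Sah and Sawhney
\cite{PSS}, by Kravitz, Kuca and Leng \cite{KKL} and by Altman and Sawhney
\cite{AS}. The principle that no power of $W$ need be lost appears there. In
particular, the closest predecessor of Lemma \ref{l:gauss} is
\cite[Lemma C.3]{KKL}, which says that composition with such a polynomial cannot
substantially decrease a smoothness norm. The rescaling in Lemma \ref{l:cells} is
the one familiar from the proof of Hensel's lemma.

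We follow the terminology of \cite{GT-polyorbits} for nilmanifolds. In particular,
$\|F\|_{\Lip}$ is the sum of $\|F\|_\infty$ and the Lipschitz constant of $F$.
We write $[L]=\{1,\dots,L\}$ and $e(t)=e^{2\pi it}$. Implied constants may depend
on $\bN_K$, $m_G$ and $\ell$, but those in exponents depend only on $n$, $m_G$
and $\ell$, unless a subscript says otherwise.
\end{grem}

\section{The norm form in a residue class}\label{s:progressions}

We keep the hypotheses of Theorem \ref{t:main} and remove the sign from the
notation by writing
$$
\bN=\epsilon\bN_K,\quad a=\epsilon A,\quad \fX=\fX^\epsilon,\quad
\kappa=\kappa^\epsilon,\quad M=\lfloor T/W\rfloor,
$$
and, for $k\in[M]$,
$$
r(k)=R(\epsilon(Wk+a)),\qquad r^*(k)=R_S^*(\epsilon(Wk+a)).
$$
If $\fX$ is empty, then $r^*$ and $\kappa$ vanish and there is nothing to prove,
so we assume that it is not. Note that $W\leq(w\log N)^w=N^{o(1)}$. Since
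$\alpha(p)\geq w/\log w>3$, we have
\begin{equation}\label{eq:val}
v_p(a)<\alpha(p)/3\qquad\text{for all }p\leq w.
\end{equation}

Call $P\in\ZZ[z_1,\dots,z_n]$ \emph{primitive} if its coefficients other than the
constant term have no common prime factor. Equivalently, its image in
$\FF_p[\z]$ has positive degree for every prime $p$.

\begin{lemma}\label{l:cells}
The set $\mathcal E=\{\x\in\ZZ^n:\bN(\x)\equiv a\Mod{W}\}$ can be partitioned into
\emph{cells} $\y+V\ZZ^n$, where $V\mid W$ depends on the cell and
$\y\in[0,V)^n$, such that each of the polynomials
$$
P(\z)=\frac{\bN(\y+V\z)-a}{W}
$$
has the following properties.
\begin{enumerate}
\item It is primitive, with integer coefficients of absolute value at most $W^n$.
\item For every positive integer $q\leq w$, the map
$P:(\ZZ/q\ZZ)^n\to\ZZ/q\ZZ$ takes each value exactly $q^{n-1}$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\y\in\mathcal E$, let $d=d(\y)$ be the greatest common divisor of $W$ and the
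entries of $\nabla\bN(\y)$. Euler's identity $\y\cdot\nabla\bN(\y)=n\bN(\y)$ gives
$d\mid na$. Put $V=W/d$ and $U=W/d^2$. For $p\leq w$, \eqref{eq:val} yields
$$
p^{v_p(U)}\geq p^{\alpha(p)/3}/n^2\geq(\log N)^{1/3}/n^2>w.
$$
Thus $U$ is an integer divisible by every $q\leq w$. The vector
$\bb=\nabla\bN(\y)/d$ satisfies $\gcd(V,b_1,\dots,b_n)=1$, and $V=dU$, so $\bb$ is
non-zero modulo every prime $p\leq w$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
P(\z)=P(\mathbf 0)+\bb\cdot\z+U\widetilde P(\z),
\qquad P(\mathbf 0)\in\ZZ,\quad\widetilde P\in\ZZ[\z].
\end{equation}
Hence every $\x\in\y+V\ZZ^n$ lies in $\mathcal E$. It also satisfies
$\nabla\bN(\x)\equiv d\bb\Mod{dU}$, whence $d(\x)=d$. Therefore the sets
$\y+(W/d(\y))\ZZ^n$ are equal or disjoint, they cover $\mathcal E$, and each of
them arises from some $\y\in[0,V)^n$.

For this choice of $\y$ the coefficients of $P$ are $O(W^{n-1})$, and so at most
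$W^n$. Property (2) follows from \eqref{eq:taylor}, which also shows that $P$ has
positive degree modulo each $p\leq w$. Modulo a prime $p>w$, the leading form
$(V^n/W)\bN(\z)$ of $P$ is non-zero, because $\bN_K$ represents $1$.
\end{proof}

To each cell we attach a scale and a family of regions,
$$
X=C_0\frac{(WM)^{1/n}}{V},\qquad
\Omega(s,t)=\{\z\in\RR^n:\y+V\z\in\fD,\ s<P(\z)\leq t\},
$$
where $0\leq s<t\leq M$ and $C_0$ is a large constant depending on $\fX$. Note
that $X\geq N^{1/(3n)}$. By the definition of $R$, any function $\phi$ on $[M]$
satisfies
\begin{equation}\label{eq:unfold}
\sum_{k\in[M]}r(k)\phi(k)
=\sum_{\text{cells}}\ \sum_{\z\in\ZZ^n\cap\Omega(0,M)}\phi(P(\z)).
\end{equation}
As $\mathcal E$ has density $\rho(W,A)/W^n$ in $\ZZ^n$, we also have
\begin{equation}\label{eq:mass}
\sum_{\text{cells}}\frac{W}{V^n}=\sigma,
\qquad\text{and so}\qquad
\sum_{\text{cells}}X^n\ll\sigma M.
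\end{equation}

\begin{lemma}\label{l:region}
The region $\Omega(s,t)$ lies in $[-X,X]^n$ and has volume $\kappa(t-s)W/V^n$.
For $0<\lambda\ll X$, the $\lambda$-neighbourhood of its boundary has volume
$O(\lambda X^{n-1})$. Moreover, $[0,M]\subset P([-X,X]^n)$.
\end{lemma}

\begin{proof}
Since $\fD$ is a cone, $\Omega(s,t)$ is the difference of the two nested sets
$V^{-1}((Wu+a)^{1/n}\fX-\y)$ with $u=t$ and $u=s$. The first three assertions thus
follow from the properties of $\fX$. For the last one, choose $\x_0\in\fX$ with
$\bN(\x_0)=1$. For $u\in[0,M]$, the point $\z=V^{-1}((Wu+a)^{1/n}\x_0-\y)$ lies in
$[-X,X]^n$ and has $P(\z)=u$.
\end{proof}

The next lemma disposes of the square-free condition.

\begin{lemma}\label{l:sieve}
We have $\sigma^*=\sigma(1+O(1/w))$ and
$\sum_{k\in[M]}|r(k)-r^*(k)|\ll\sigma M/w$.
\end{lemma}

\begin{proof}
An element of $\fo$ whose norm is divisible by $p^2$ lies in a prime ideal above
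$p$ of norm at least $p^2$, or in a product of two (possibly equal) prime ideals
above $p$. There are at most $n+n^2$ such ideals. Each contains $p^2\fo$ and has
index at least $p^2$ in $\fo$. Hence $\rho(p^2,0)/p^{2n}\ll p^{-2}$, which gives
the first assertion.

If $p\leq w$ and $p\notin S$, then $p^2$ divides $W$ but not $a$. Thus
$r(k)=r^*(k)$ unless $p^2\mid Wk+a$ for some $p>w$, and it suffices to bound the
sum of $r(k)$ over these $k$. Put $Z=N^{1/(6n)}$.

Suppose that $w<p\leq Z$. On a given cell, the condition $p^2\mid\bN(\y+V\z)$
confines $\z$ to $\rho(p^2,0)$ classes modulo $p^2$. Since $p^2\leq X$, it holds
for $O(X^n/p^2)$ lattice points of $[-X,X]^n$. By \eqref{eq:unfold} and
\eqref{eq:mass}, these primes contribute $O(\sigma M/w)$ altogether.

Only $O(T/Z)$ integers in $[1,2T]$ are divisible by the square of a prime $p>Z$.
Furthermore $R(m)\ll\tau(|m|)^n$, where $\tau$ is the divisor function, because
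$m\fo$ has at most $\tau(|m|)^n$ ideal divisors and each has $O(1)$ generators in
$\fD$. So the primes $p>Z$ contribute at most $TN^{-1/(6n)+o(1)}$. This is
acceptable, since $\rho(W,A)\geq1$ implies $\sigma M/w\geq TN^{-o(1)}$.
\end{proof}

\section{Nilsequences along primitive polynomials}\label{s:sub}

This section shows that equidistribution survives the substitution of a primitive
polynomial, even one with large coefficients. It does not involve the norm form,
and all constants in it depend only on $n$, $m_G$ and $\ell$.

\begin{definition}[\cite{GT-polyorbits}]
A finite family $(x_j)_{j\in J}$ in $G/\Gamma$ is \emph{$\delta$-equidistributed}
if every complex-valued Lipschitz function $F$ satisfies
$$
\bigg|\frac1{|J|}\sum_{j\in J}F(x_j)-\int_{G/\Gamma}F\bigg|\leq\delta\|F\|_{\Lip}.
$$
A sequence $(x_k)_{k\in[M]}$ is \emph{totally $\delta$-equidistributed} if its
restriction to each arithmetic progression $J\subset[M]$ with $|J|\geq\delta M$ is
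$\delta$-equidistributed.
\end{definition}

We regard a horizontal character as a continuous homomorphism $\eta:G\to\RR$ with
$\eta(\Gamma)\subset\ZZ$. In Mal'cev coordinates it is the scalar product with an
integer vector, whose sup-norm is denoted by $|\eta|$. If $\eta\neq0$, then
$x\Gamma\mapsto e(\eta(x))$ has mean zero and Lipschitz norm $O(|\eta|)$. The
following is the case of equal side lengths of
\cite[Theorem 8.6]{GT-polyorbits}, which is proved in \cite[\S3]{GT-erratum}.

\begin{theorem}[Green--Tao]\label{t:equi}
Let $0<\delta<1/2$, and let $G/\Gamma$ have dimension at most $m_G$ and a
$\delta^{-1}$-rational Mal'cev basis adapted to a filtration $G'_\bullet$ of
degree $\ell'$. Let $h\in\poly(\ZZ^n,G'_\bullet)$ and $L\in\NN$. If
$(h(\z)\Gamma)_{\z\in[L]^n}$ is not $\delta$-equidistributed, then there is a
horizontal character $\eta$ with $0<|\eta|\leq\delta^{-O_{\ell'}(1)}$ such that
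$$
\eta(h(\z))=\sum_{\bi}\beta_{\bi}\binom{z_1}{i_1}\cdots\binom{z_n}{i_n},
\qquad
\|\beta_{\bi}\|_{\RR/\ZZ}\leq\delta^{-O_{\ell'}(1)}L^{-(i_1+\dots+i_n)}.
$$
\end{theorem}

We shall repeatedly use the following consequence of the equivalence of norms on a
finite-dimensional space.
\begin{itemize}
\item[$(*)$] If a real polynomial of degree $O(1)$ in $O(1)$ variables is bounded
by $\Delta$ on a cube of side $\lambda$, then its partial derivatives of order $j$
are $O(\Delta\lambda^{-j})$ on that cube.
\end{itemize}

The next lemma is the key step. Observe that the size $Y$ of the coefficients
enters its hypothesis, but not its conclusion.

\begin{lemma}\label{l:gauss}
There is a constant $C_1\geq1$ with the following property. Let $Y,\Delta\geq1$
and $X\geq C_1\Delta Y^{\ell^2}$. Let $P\in\ZZ[z_1,\dots,z_n]$ be primitive, of
degree at most $n$ and with coefficients bounded by $Y$. Suppose that
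$f\in\RR[t]$ and $u\in\ZZ[\z]$ have degrees at most $\ell$ and $n\ell$,
respectively, and that
$$
|f\circ P-u|\leq\Delta\qquad\text{on }[-X,X]^n.
$$
Then $u=f_0\circ P$ for some $f_0\in\ZZ[t]$ of degree at most $\ell$.
Consequently, $|f-f_0|\leq\Delta$ on $P([-X,X]^n)$.
\end{lemma}

\begin{proof}
For a polynomial $v$ of degree at most $n\ell$, let $\langle v\rangle$ be the
vector of its coefficients, with the constant term omitted. The vectors
$\langle P\rangle,\langle P^2\rangle,\dots,\langle P^\ell\rangle$ are linearly
independent modulo every prime $p$, because $P,P^2,\dots,P^\ell$ have distinct
positive degrees in $\FF_p[\z]$.

Consider the integer matrix with rows
$\langle P\rangle,\dots,\langle P^\ell\rangle,\langle u\rangle$. Its first $\ell$
rows have entries $O(Y^\ell)$. Subtracting a real linear combination of them
turns the last row into $\langle u-f\circ P\rangle$, whose entries are
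$O(\Delta/X)$ by $(*)$. So every minor of order $\ell+1$ is an integer of size
$O(Y^{\ell^2}\Delta/X)$, and vanishes if $C_1$ is large. It follows that
$$
c_0\langle u\rangle=c_1\langle P\rangle+\dots+c_\ell\langle P^\ell\rangle
$$
for some integers with $c_0\geq1$ and $\gcd(c_0,\dots,c_\ell)=1$. A prime
$p\mid c_0$ would contradict the independence modulo $p$. Hence $c_0=1$, and
$u-\sum_{j=1}^{\ell}c_jP^j$ is an integer constant.
\end{proof}

\begin{proposition}\label{p:sub}
There is a constant $C\geq2$ with the following property. Let $0<\delta<1/2$, and
let $G/\Gamma$ have dimension at most $m_G$ and a $\delta^{-1}$-rational Mal'cev
basis adapted to a filtration $G_\bullet$ of degree at most $\ell$. Let
$g\in\poly(\ZZ,G_\bullet)$ be such that $(g(k)\Gamma)_{k\in[M]}$ is totally
$\delta^C$-equidistributed. Let $P\in\ZZ[z_1,\dots,z_n]$ be primitive, of degree
at most $n$ and with coefficients bounded by $Y$, and suppose that
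$$
X\geq(Y/\delta)^C\qquad\text{and}\qquad[0,M]\subset P([-X,X]^n).
$$
Then $(g(P(\z))\Gamma)_{\z\in\Lambda}$ is $\delta$-equidistributed for every grid
$\Lambda=\z_0+q[L]^n\subset[-X,X]^n$ with $\z_0\in\ZZ^n$, $q,L\in\NN$ and
$L\geq\delta X$.
\end{proposition}

\begin{proof}
We may assume that $G$ is non-trivial. Since $L\geq2$ and $q(L-1)\leq2X$, we have
$q\leq4/\delta$. Put $h(\z)=g(P(\z_0+q\z))$. By \cite[Lemma 6.7]{GT-polyorbits}, a
map into $G$ is polynomial for $G_\bullet$ precisely when, for each $j$, its
Mal'cev coordinates corresponding to $G_j/G_{j+1}$ are polynomials of degree at
most $j$. Hence $h$ is polynomial for the filtration $G'_j=G_{\lceil j/n\rceil}$,
which has degree at most $n\ell$ and to which the given basis is also adapted.

Suppose that the conclusion fails, and let $\eta$ and $\beta_{\bi}$ be given by
Theorem \ref{t:equi}. Rounding each $\beta_{\bi}$ to a nearest integer produces a
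polynomial $u_0$ of degree at most $n\ell$, with $(n\ell)!\,u_0\in\ZZ[\z]$, that
differs from the polynomial $\eta\circ h$ by at most $\delta^{-O(1)}$ on
$[1,L]^n$. Set
$$
b=(n\ell)!\,q^{n\ell},\qquad f=b\,\eta\circ g,\qquad
u(\z)=b\,u_0\Big(\frac{\z-\z_0}{q}\Big).
$$
Then $b\leq\delta^{-O(1)}$, the real polynomial $f$ has degree at most $\ell$, and
$u\in\ZZ[\z]$. We have $|f\circ P-u|\leq\delta^{-O(1)}$ on the convex hull of
$\Lambda$, which is a cube of side at least $\delta X/2$ inside $[-X,X]^n$. By
$(*)$ and Taylor's formula, a bound of the same shape holds on all of $[-X,X]^n$.
So there is $1\leq\Delta\leq\delta^{-O(1)}$, with an exponent independent of $C$,
such that
$$
|b\eta|\leq\Delta\qquad\text{and}\qquad
|f\circ P-u|\leq\Delta\quad\text{on }[-X,X]^n.
$$

If $C$ is large, then Lemma \ref{l:gauss} applies. It provides $f_0\in\ZZ[t]$ such
that $f_1=f-f_0$ is bounded by $\Delta$ on $[0,M]$, and $(*)$ gives
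$f_1'\ll\Delta/M$ there. Since $e(b\eta(g(k)))=e(f_1(k))$ for $k\in\ZZ$, there is
an interval $J\subset[M]$ with $|J|\gg M/\Delta$ and
$$
\bigg|\frac1{|J|}\sum_{k\in J}e\big(b\eta(g(k))\big)\bigg|\geq\frac12.
$$
For large $C$ we have $|J|\geq\delta^CM$, so total equidistribution bounds the
left hand side by $O(\delta^C\Delta)$. This is a contradiction once $C$ is large
enough.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We return to the notation of Section \ref{s:progressions}. Lemma \ref{l:sieve}
reduces the theorem to the following estimate for the unrestricted representation
function.

\begin{proposition}\label{p:R}
There is $c\in(0,1)$, depending only on $n$, $m_G$ and $\ell$, such that if
$Q\leq w^c$ and $\|F\|_{\Lip}\leq1$ in Theorem \ref{t:main}, then
$$
\sum_{k\in[M]}\big(r(k)-\kappa\sigma\big)F(g(k)\Gamma)\ll\sigma Mw^{-c}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Proposition \ref{p:R}]
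For any $Q$ and $F$ as in the theorem, the sum in the proposition is
$O(Q(1+\|F\|_{\Lip})\sigma Mw^{-c})$. If $Q\leq w^c$, this follows by rescaling
$F$. If $Q>w^c$, it follows from the trivial bound $O(\sigma M)$ given by
\eqref{eq:unfold} and \eqref{eq:mass}. By Lemma \ref{l:sieve}, replacing $r$ and
$\sigma$ by $r^*$ and $\sigma^*$ changes the sum by $O(\sigma M/w)$. Since
$\sigma\ll\sigma^*$ and $M\leq T/W$, the theorem holds with exponent $c/2$ when
$N$ is large.
\end{proof}

To prove the proposition we use the factorisation theorem
\cite[Theorem 1.19]{GT-polyorbits}, in the form derived from it in
\cite[\S2]{GT-nilmobius}.

\begin{theorem}[Green--Tao]\label{t:factor}
There is $D=D(m_G,\ell)\geq1$ with the following property. Let $G/\Gamma$, $Q$,
$g$ and $F$ be as in Theorem \ref{t:main}, with $\|F\|_{\Lip}\leq1$, and let
$B\geq1$, $H_0\geq Q$ and $M\in\NN$. Then there are integers $H$ and $q$ with
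$$
H_0\leq H\leq H_0^{O_B(1)},\qquad 1\leq q\leq H,
$$
such that for each progression $I\subset[M]$ of common difference $q$ and diameter
at most $M/H^2$ we have
$$
|F(g(k)\Gamma)-F_I(g_I(k)\Gamma_I)|\leq1/H\qquad(k\in I).
$$
Here $G_I/\Gamma_I$ is a nilmanifold of dimension at most $m_G$, with an
$H^D$-rational Mal'cev basis adapted to a filtration of degree at most $\ell$; the
function $F_I:G_I/\Gamma_I\to[-1,1]$ satisfies $\|F_I\|_{\Lip}\leq H^D$; and $g_I$
is a polynomial sequence for this filtration such that
$(g_I(k)\Gamma_I)_{k\in[M]}$ is totally $H^{-B}$-equidistributed.
\end{theorem}

To match this with the references, let $g=\eps g'\gamma$ be the factorisation from
\cite[Theorem 1.19]{GT-polyorbits}, applied with an exponent that is large in
terms of $B$, $m_G$ and $\ell$. Thus $g'$ takes values in a subgroup $G'$, the
sequence $\gamma(k)\Gamma$ has period $q$, and consecutive values of $\eps$ on
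$[M]$ are within $H/M$ of each other. Fix $k_0\in I$ and let
$\gamma_0\in\gamma(k_0)\Gamma$ have coordinates in $[0,1)$. One takes
$$
G_I=\gamma_0^{-1}G'\gamma_0,\quad \Gamma_I=\Gamma\cap G_I,\quad
g_I=\gamma_0^{-1}g'\gamma_0,\quad F_I(x\Gamma_I)=F(\eps(k_0)\gamma_0x\Gamma).
$$
The approximation follows from the right-invariance of the metric, and the other
assertions are the \emph{Claim} in \cite[\S2]{GT-nilmobius}.

\begin{proof}[Proof of Proposition \ref{p:R}]
Write $\phi(k)=F(g(k)\Gamma)$. By \eqref{eq:unfold} and \eqref{eq:mass}, it
suffices to prove that each cell satisfies
\begin{equation}\label{eq:goal}
\sum_{\z\in\ZZ^n\cap\Omega(0,M)}\phi(P(\z))
=\frac{\kappa W}{V^n}\sum_{k\in[M]}\phi(k)+O(X^nw^{-c}).
\end{equation}
Let $C$ be as in Proposition \ref{p:sub}. We apply Theorem \ref{t:factor} with
$B=C(D+4)$ and $H_0=w^c$, where $c$ is so small that $H\leq w$. In particular
$q\leq w$. Fix a cell and put
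$$
\delta=H^{-D-4},\qquad L=\lceil\delta X\rceil.
$$
Then $H^{-B}=\delta^C$. Since $W$ and $1/\delta$ are $N^{o(1)}$, we have
$X\geq(W^n/\delta)^C$, $\delta M\geq1$ and $qL\leq2\delta HX\leq X$. In view of
Lemmas \ref{l:cells}(1) and \ref{l:region}, Proposition \ref{p:sub} applies to $P$
and to each of the sequences $g_I$.

Cut $(0,M]$ into $H^2$ intervals of equal length, and split the integers in each
of them into residue classes modulo $q$. This partitions $[M]$ into at most $H^3$
progressions
$$
I=\{k\in(s,t]:k\equiv b\Mod{q}\},
$$
each of cardinality $(t-s)/q+O(1)\geq\delta M$. Fix one of them, and write
$\phi_I(k)=F_I(g_I(k)\Gamma_I)$ and $\mu_I=\int_{G_I/\Gamma_I}F_I$. Total
equidistribution gives
\begin{equation}\label{eq:linear}
\sum_{k\in I}\phi_I(k)=\frac{t-s}{q}\mu_I+O(\delta H^DM).
\end{equation}

To evaluate the corresponding sum over $\z$, tile $\RR^n$ by the cubes
$\z_0+(0,qL]^n$ with $\z_0\in qL\ZZ^n$. The lattice points of such a cube form
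$q^n$ translates of $q[L]^n$. By Lemma \ref{l:cells}(2), those with
$P(\z)\equiv b\Mod{q}$ fill exactly $q^{n-1}$ of these grids. If the cube is
contained in $\Omega(s,t)$, then Proposition \ref{p:sub} shows that the sum of
$\phi_I(P(\z))$ over these points is
$$
\frac{(qL)^n}{q}\big(\mu_I+O(\delta H^D)\big).
$$
By Lemma \ref{l:region}, the cubes that meet both $\Omega(s,t)$ and its complement
have total volume $O(qLX^{n-1})=O(\delta HX^n)$, and this volume equals the number
of their lattice points. Inserting the volume of $\Omega(s,t)$, we obtain
\begin{equation}\label{eq:poly}
\sum_{\substack{\z\in\ZZ^n\cap\Omega(s,t)\\P(\z)\in I}}\phi_I(P(\z))
=\frac{\kappa W}{V^n}\cdot\frac{t-s}{q}\mu_I+O(\delta H^DX^n).
\end{equation}

Now multiply \eqref{eq:linear} by $\kappa W/V^n\ll X^n/M$ and subtract it from
\eqref{eq:poly}. The main terms cancel, and the errors, summed over all $I$, are
$O(\delta H^{D+3}X^n)=O(X^n/H)$. Finally, $|\phi-\phi_I|\leq1/H$ on $I$, so
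replacing every $\phi_I$ by $\phi$ on both sides costs a further $O(X^n/H)$ in
total. As $H\geq w^c$, this proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. Altman and M. Sawhney,
On polynomial progressions via transference.
\texttt{arXiv:2506.13010}.

\bibitem{bm} T.D. Browning and L. Matthiesen,
Norm forms for arbitrary number fields as products of linear polynomials.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 50} (2017), 1383--1446.
\texttt{arXiv:1307.7641}.

\bibitem{GT-polyorbits} B.J. Green and T.C. Tao,
The quantitative behaviour of polynomial orbits on nilmanifolds.
{\em Annals of Math.} {\bf 175} (2012), 465--540.

\bibitem{GT-nilmobius} B.J. Green and T.C. Tao,
The M\"obius function is strongly orthogonal to nilsequences.
{\em Annals of Math.} {\bf 175} (2012), 541--566.

\bibitem{GT-erratum} B.J. Green and T.C. Tao,
On the quantitative distribution of polynomial nilsequences -- erratum.
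{\em Annals of Math.} {\bf 179} (2014), 1175--1183.
Updated version: \texttt{arXiv:1311.6170}.

\bibitem{HW} Y. Harpaz and O. Wittenberg,
On the fibration method for zero-cycles and rational points.
{\em Annals of Math.} {\bf 183} (2016), 229--295.

\bibitem{KKL} N. Kravitz, B. Kuca and J. Leng,
Corners with polynomial side length.
\texttt{arXiv:2407.08637}.

\bibitem{marcus} D.A. Marcus,
{\em Number fields.} Springer, 1977.

\bibitem{lmr} L. Matthiesen,
Linear correlations amongst numbers represented by positive definite binary
quadratic forms.
{\em Acta Arith.} {\bf 154} (2012), 235--306.

\bibitem{lmf} L. Matthiesen,
A consequence of the factorisation theorem for polynomial orbits on nilmanifolds.
\texttt{arXiv:1509.06030}.

\bibitem{M} L. Matthiesen,
On the square-free representation function of a norm form and nilsequences.
{\em J. Inst. Math. Jussieu} {\bf 17} (2018), 107--135.
\texttt{arXiv:1409.5028}.

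\bibitem{PSS} S. Peluse, A. Sah and M. Sawhney,
Effective bounds for Roth's theorem with shifted square common difference.
\texttt{arXiv:2309.08359}.

\end{thebibliography}
\end{document}
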